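\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\nc}[1]{\langle\langle #1\rangle\rangle}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\mcg}{MCG}

\begin{document}

\title{Big Mapping Class Groups Generated by Involutions}
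\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the stable surfaces of infinite type whose mapping class groups are generated by involutions, and those whose mapping class groups are perfect. In infinite genus, the only obstruction to generation by involutions is a homomorphism to $\Q$. In finite genus there are further obstructions, which depend only on the genus and on the sizes of the finite orbits of ends. Without assuming stability, we also determine which surfaces of infinite type have uniformly perfect mapping class groups, and we show that each of these groups is normally generated by one involution. All results hold for the groups of orientation preserving homeomorphisms as well.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a connected, oriented surface of infinite type without boundary, and write $G(\Sigma)$ for either $\Homeo^+(\Sigma)$ or the mapping class group $\mcg(\Sigma)$. The mapping class group of a closed surface of genus at least $3$ is perfect \cite{Pow78} and is generated by involutions \cite{MP87}. Malestein and Tao \cite{MT} asked when $G(\Sigma)$ is generated by involutions or by torsion. They showed that it is uniformly perfect and generated by involutions if $\Sigma$ is \emph{uniformly self-similar}, like the sphere minus a Cantor set. Building on work of Domat and Dickmann \cite{Dom22}, they also showed that it is neither perfect nor generated by torsion for many surfaces with one maximal end, like $\R^2\setminus\N$.

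We settle the problems of generation by involutions and of perfection for all \emph{stable} surfaces. These are the surfaces in which every end has a stable neighborhood in the sense of Mann and Rafi \cite{MR23}. They are also the class for which Bestvina, Domat and Rafi \cite{BDR24} classified automatic continuity.

The answer is read off from the action of $\Homeo^+(\Sigma)$ on the space of ends $E$. Let $X\subset E$ be the set of ends with finite orbit, which is finite when $\Sigma$ is stable. Let $o$ be the number of orbits in $X$ of odd size. By a \emph{discrete species} $z$ we mean either an infinite orbit in $E$ that is discrete as a subspace, or, if the genus is infinite, the handles of $\Sigma$. Its \emph{limit set} $\Lambda(z)\subset E$ is the set of accumulation points of the orbit in the first case, and the set of ends accumulated by genus in the second.

\begin{definition*}
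A stable surface is \emph{balanced} if the following hold.
\begin{itemize}
\item[(B1)] For every discrete species $z$, the set $\Lambda(z)$ has more than one point, and it is not the disjoint union of two non-empty closed invariant sets.
\item[(B2)] If $U$ is a stable neighborhood of $x\in X$, then some compact subset of $U\setminus\{x\}$ meets every orbit that meets $U\setminus\{x\}$.
\end{itemize}
\end{definition*}

Our main result is the following.

\begin{introthm}\label{thmA}
Let $\Sigma$ be a stable surface of genus $g$. Then $G(\Sigma)$ is generated by involutions if and only if $\Sigma$ is balanced and either
\begin{enumerate}
\item $g=0$, $|X|\le 3$ and $o\le 2$, or
\item $3\le g\le\infty$ and $o\le 2g-2$.
\end{enumerate}
If $\Sigma$ is not balanced, then $G(\Sigma)$ has a non-zero homomorphism to $\Q$.
\end{introthm}

\begin{introcor}\label{corB}
For a stable surface of infinite genus, the following are equivalent: $G(\Sigma)$ is generated by involutions; $G(\Sigma)$ is generated by torsion; $\operatorname{Hom}(G(\Sigma),\Q)=0$; $\Sigma$ is balanced.
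\end{introcor}

For example, a surface with $n<\infty$ ends, all accumulated by genus, has $G(\Sigma)$ generated by involutions exactly when $n\ge 2$. To our knowledge, only topological generation was known here, even for the ladder surface; see \cite{ABGPY26} and its references. For the sphere minus a copy of the ordinal $\omega^\alpha n+1$, with $\alpha\geq 1$ countable, $G(\Sigma)$ is generated by involutions exactly when $\alpha$ is a successor and $n\in\{2,3\}$.

\begin{introthm}\label{thmC}
Let $\Sigma$ be a stable surface of genus $g$. Then $G(\Sigma)$ is perfect if and only if $\Sigma$ is balanced, every end in $X$ is fixed, and either $3\le g\le\infty$, or $g=0$ and $|X|\le3$. If $G(\Sigma)$ is perfect and generated by involutions, then it is normally generated by one involution.
\end{introthm}

The uniform version of the problem can be solved with no stability hypothesis. Call a self-similar surface with a maximal end $y$ \emph{absorbing} if, among the subsurfaces that are bounded by one circle and miss $y$, there is one that contains a copy of all the others. Uniformly self-similar surfaces are absorbing. The next theorem gives the exact range of validity of the main theorem of \cite{MT}, up to the constants.

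\begin{introthm}\label{thmD}
Let $\Sigma$ be any surface of infinite type. Then $G(\Sigma)$ is uniformly perfect if and only if $\Sigma$ is self-similar and absorbing. In that case there is an involution $\tau$ such that every element is a product of at most $3$ commutators, and of at most $20$ conjugates of $\tau$. If $\Sigma$ is self-similar and not absorbing, then $G(\Sigma)$ has a non-zero homomorphism to $\Q$.
\end{introthm}

Vlamis proved that $\Homeo^+(\Sigma)$ is uniformly perfect when $\Sigma$ is telescoping with a unique maximal end, and asked whether it is generated by involutions \cite[Question 1.11]{Vla24}. Theorem \ref{thmD} answers this positively for orientable surfaces of infinite type.

The main difficulty in Theorem \ref{thmA} lies near the ends in $X$. A homeomorphism supported near such an end breaks into pieces supported on a sequence of annular regions. The commutator tricks of \cite{And58,MT,FPR22} need room to displace the support, and those of \cite{BDR24,Vla24} need to exchange annular regions of different sizes. On the ladder surface neither is possible, because a homeomorphism shifts only a bounded number of handles while the regions can have unbounded genus. Our substitute is a \emph{sliding lemma} (Lemma \ref{lem:slide}). If $h$ contracts a neighborhood of the end, and $f'$ is obtained from $f$ by moving its $n$th piece by $h^{L_n}$, then $fh$ is conjugate to $f'h$, however fast $L_n$ grows. An infinite swindle then shows that $f$ is a product of involutions. What remains of the group is generated by permutations of $X$ and by shifts between finitely many ends. Condition (B1) makes most of the shifts redundant, and we realize the others by comparing two symmetric models of $\Sigma$.

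The obstructions adapt known constructions. These are the flux homomorphisms of \cite{APV20,MR23} and Domat's use of quasimorphisms \cite{Dom22}, which was applied to stabilizers of ends in \cite{BDR24}. Among earlier positive results, Calegari and Chen \cite{CC22} computed the abelianization and proved generation by torsion for finite type surfaces minus a Cantor set. Field, Patel and Rasmussen \cite{FPR22} proved finite generation of the abelianization for a class of surfaces in which every maximal end is a puncture or has a Cantor set as its class. We do not classify generation by torsion of arbitrary order in finite genus, and Theorems \ref{thmA} and \ref{thmC} do not cover unstable surfaces.

The paper is organized as follows. Section \ref{sec:prelim} cuts a stable surface into self-similar blocks. Section \ref{sec:local} treats homeomorphisms supported in one block. Section \ref{sec:gen} proves the positive halves of Theorems \ref{thmA} and \ref{thmC}. Section \ref{sec:obs} constructs the obstructions and completes all the proofs.

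\section{Preliminaries}\label{sec:prelim}

Put $\G=\Homeo^+(\Sigma)$. The words \emph{orbit}, \emph{invariant} and \emph{fixed} refer to the action of $\G$ on $E$. For a closed set $S\subset\Sigma$, let $\G_S$ be the group of homeomorphisms that are the identity outside $S$. Let $\G_c$ be the group of compactly supported homeomorphisms, and let $\nc{\tau}$ be the normal closure of $\tau$ in $\G$. We prove positive results for $\G$ and negative results for $\mcg(\Sigma)$.

\subsection{Blocks}

A \emph{block} is a connected subsurface, closed as a subset, that is bounded by a single circle. A \emph{handle} is a compact block of genus one. We identify a difference of blocks with its closure. The \emph{type} $[S]$ of a connected subsurface with finitely many boundary circles is the homeomorphism type of the surface obtained by capping them with disks. Types form a commutative monoid under connected sum. We write it additively, and $A\le B$ means that $A$ is a summand of $B$.

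We use the classification of surfaces \cite{Ric63} in the following forms. Homeomorphisms of sets of ends are always required to respect the ends accumulated by genus.
\begin{itemize}
\item Disjoint clopen subsets of $E$ are the ends spaces of disjoint blocks. Each summand of the type of a block is the type of a smaller block.
\item Disjoint blocks can be joined by bands into a block whose type is the sum of their types.
\item (\emph{Change of coordinates.}) Two subsurfaces with the same type and the same number of boundary circles are homeomorphic. One may prescribe the map on the ends and, compatibly with orientations, on the boundary.
\end{itemize}
In particular, if two blocks have the same type and their complements have the same type, then an element of $\G$ carries one to the other.

\subsection{Self-similar blocks}

A clopen neighborhood of an end is \emph{stable} if every smaller neighborhood contains a clopen copy of it. A block $V$ is \emph{self-similar with center $y$} if it has genus $0$ or $\infty$ and $E(V)$ is a stable neighborhood of $y$. The same definition applies to $\Sigma$ itself, and it agrees with that of \cite{MT}, the centers being the maximal ends. We need two facts from \cite{MR23} and \cite[Proposition 2.2, Lemmas 2.7 and 2.8]{MT}.
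\begin{itemize}
\item Either $V$ has one center, or its centers form a Cantor set. In the second case we say that $V$ is of \emph{Cantor type}.
\item If $U,U'\subset V$ are blocks containing centers $y,y'$, then there is a homeomorphism $(U,y)\to(U',y')$.
\end{itemize}

Let $I(V)$ be the countable set of types of blocks in $V$ that miss a chosen center $y$. By the second fact, every $A\in I(V)$ satisfies $[V]+A=[V]$, and every neighborhood of $y$ contains a block of type $A$ that misses $y$. So $I(V)$ is closed under sums and summands, and $[V]\in I(V)$ exactly when $V$ is of Cantor type. Interchanging disjoint homeomorphic blocks gives two more observations. Centers of self-similar blocks of the same type lie in the same orbit. The orbit of any end $e\ne y$ of $V$ is infinite and accumulates at $y$.

\begin{lemma}\label{lem:model}
Let $V$ be self-similar with center $y$. Let $A_1,A_2,\dots\in I(V)$ be such that each $A\in I(V)$ satisfies $A\le A_k+\dots+A_l$ for arbitrarily large $k$ and some $l$. Take a locally finite sequence of disjoint disks in $S^1\times(0,\infty)\subset S^1\times[0,\infty)$, and replace the $k$th disk by a block of type $A_k$. The resulting block $V'$ is homeomorphic to $V$, with the end $y'$ of the annulus going to $y$. In particular, $V$ has an involution that fixes $y$ and rotates $\partial V$.
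\end{lemma}

\begin{proof}
Every block of $V$ missing $y$ has a copy missing $y'$ in each neighborhood of $y'$, and conversely. We go back and forth. At odd steps, take a block that misses $y$ and contains all the unused ends of $V$ outside a smaller and smaller neighborhood of $y$, and copy it into the unused part of $V'$. At even steps, do the reverse. This gives a homeomorphism $E(V)\setminus\{y\}\to E(V')\setminus\{y'\}$, which extends by $y\mapsto y'$. If $I(V)$ contains a handle, then $y$ and $y'$ are accumulated by genus. Otherwise both blocks have genus $0$. So the classification applies.

For the last statement, list each element of $I(V)$ infinitely often, and place each entry on a pair of disks interchanged by the half turn of the annulus.
\end{proof}

\begin{definition}
A self-similar block $V$ is \emph{cocompact} if there is $W\in I(V)$ such that each $A\in I(V)$ satisfies $A\le nW$ for some $n$. It is \emph{absorbing} if one can always take $n=1$.
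\end{definition}

If $V$ is absorbing, then $W=2W+B$ for some $B$, and $W+B$ is idempotent. So in this case we always choose $W$ with $W+W=W$. A block of Cantor type is absorbing, with $W=[V]$.

\subsection{Stable surfaces}

Let $S_g$ denote the closed surface of genus $g$.

\begin{lemma}\label{lem:decomp}
Let $\Sigma$ be stable of genus $g$. The type of each block is a finite sum of self-similar types and handles. Moreover, $\Sigma$ is obtained from a closed surface $S_{g_0}$ by replacing finitely many disks with self-similar blocks $V_i$, where each $x\in X$ is the center of one $V_i$ and the other $V_i$ are of Cantor type. Here $g_0=g$ if $g$ is finite, and $g_0$ is arbitrary if $g=\infty$.
\end{lemma}

\begin{proof}
Cover a clopen set by stable neighborhoods $N_1,\dots,N_k$, contained in it, of distinct points $p_1,\dots,p_k$. Choose disjoint clopen neighborhoods $O_i\subset N_i$ of the $p_i$. Delete $O_i$ from $N_j$ for all $j\neq i$, and then delete from each set the earlier ones. The result is a partition into stable neighborhoods. Realizing them by self-similar blocks leaves a compact complement, which proves the first statement.

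Apply this to $\Sigma$. Whenever $[V_i]\in I(V_j)$ with $i\ne j$, omit $V_i$ from the sum. Suppose this is no longer possible and $V_i$ is not of Cantor type. Then the orbit of its center consists of centers of the $V_j$, so it is finite. All other ends have infinite orbits. If $g=\infty$, then some $V_i$ has infinite genus and absorbs any number of handles.
\end{proof}

Let $A$ be a handle, or a self-similar type with a unique center, and suppose $A\in I(V)$ for some self-similar block $V$ in $\Sigma$. Then $A$ determines a discrete species $z$, namely the handles or the orbit of the center. For any self-similar block $V'$,
\begin{equation}\label{eq:species}
A\in I(V')\iff E(V')\cap\Lambda(z)\ne\emptyset\iff\text{the centers of $V'$ lie in }\Lambda(z).
\end{equation}

\begin{lemma}\label{lem:balanced}
Let $\Sigma$ be balanced, and let $V$ be a self-similar block with center $x\in X$. Then $V$ is cocompact. If $x$ is fixed, then $V$ is absorbing, and $W$ can be taken to be a possibly empty sum of Cantor types.
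\end{lemma}

\begin{proof}
By (B2), some block $B\subset V$ misses $x$ and meets every orbit that meets $E(V)\setminus\{x\}$. Add a handle to $B$ if $V$ has infinite genus, and put $W=[B]$. Each end of $V$ other than $x$ has a block neighborhood of type at most $W$. By compactness, each $A\in I(V)$ is a finite sum of types that are at most $W$. So $V$ is cocompact.

Suppose $x$ is fixed. Write $W$ as a sum of self-similar types and handles, omitting summands that are absorbed by others. Suppose some remaining summand is not of Cantor type, and let $z$ be its species. By (\ref{eq:species}), $B$ misses $\Lambda(z)$. By the choice of $B$, this gives $\Lambda(z)\cap E(V)=\{x\}$. So the fixed end $x$ is isolated in $\Lambda(z)$, contrary to (B1). Hence all summands are of Cantor type, and $W+W=W$.
\end{proof}

\section{Homeomorphisms supported in a self-similar block}\label{sec:local}

Stability of $\Sigma$ is not needed in this section. We start with Anderson's trick \cite{And58}.

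\begin{lemma}\label{lem:anderson}
Let $S'\subset S$ be closed subsets of $\Sigma$.
\begin{enumerate}
\item If $\tau(S)\cap S=\emptyset$ and $a,b\in\G_S$, then $[a,b]$ is a product of four conjugates of $\tau^{\pm1}$.
\item Suppose $\varphi\in\G_S$ and the sets $\varphi^n(S')$, $n\ge0$, are disjoint and form a locally finite family. Then each $f\in\G_{S'}$ is a commutator of two elements of $\G_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[a,b]=[[a,\tau],b]$ and $f=\big[\prod_{n\ge0}\varphi^nf\varphi^{-n},\varphi\big]$.
\end{proof}

\subsection{Absorbing blocks}

Let $V$ be absorbing. By Lemma \ref{lem:model}, we may obtain $V$ from $\{\zeta\in\mathbb C:|\zeta|\ge\frac1{10}\}$ by replacing the disks of radius $\frac1{10}$ centered on $\Z+i(\Z+\frac12)$ with blocks of type $W$. The map $\zeta\mapsto-\zeta$ extends to an involution of $V$, which we call the \emph{standard rotation}. Put
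\[
S=\{\operatorname{Im}\zeta\ge\tfrac15\},\qquad S'=\{|\operatorname{Re}\zeta|\le\tfrac13,\ \operatorname{Im}\zeta\ge\tfrac13\}.
\]
The standard rotation displaces $S$. There is $\varphi\in\G_S$ that equals $\zeta\mapsto\zeta+1$ where $\operatorname{Im}\zeta\ge\frac13$, so Lemma \ref{lem:anderson}(2) applies to $S'\subset S$.

The first case is essentially contained in \cite{MT,FPR22}.

\begin{proposition}\label{prop:cantor}
Let $V$ be a block of Cantor type whose complement contains a block of the same type. Any two such blocks of the same type are related by an element of $\G$. Each element of $\G_V$ is a commutator in $\G$. If $\tau(V)\cap V=\emptyset$, then $\G_V\le\nc\tau$.
\end{proposition}

\begin{proof}
Since $[V]$ is idempotent, $[\Sigma\setminus V]=[\Sigma\setminus V]+[V]=[\Sigma]$. This gives the first statement. In particular, $\G_V$ is conjugate to $\G_B$ for a block $B\subset S'$ of type $W=[V]$. The elements of $\G_B$ are commutators of elements of $\G_V$. Now apply Lemma \ref{lem:anderson}(1) to $V$.
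\end{proof}

The next proof uses a fast dilation, as in \cite{Vla24}. The additional step is to build the dilation out of rotations.

\begin{proposition}\label{prop:absorbing}
Let $V$ be absorbing with a unique center $x$. There is a block $U\subset V$ containing $x$, with $[V\setminus U]=W$, such that each $f\in\G_U$ is a commutator in $\G$. If $\tau\in\G$ restricts to the standard rotation of $V$, then $f$ is also a product of $16$ conjugates of $\tau^{\pm1}$.
\end{proposition}

\begin{proof}
Consider the annulus underlying $V$, with its family of disks. A \emph{sector} is a closed half-plane, properly embedded in the interior of the annulus, whose boundary misses the disks and has infinitely many of them on each side. By the Schoenflies theorem, any sector is carried to $S'$ by a homeomorphism of the annulus that fixes the boundary and permutes the disks. This homeomorphism extends over the inserted blocks to an element of $\G_V$. So by Lemma \ref{lem:anderson}, anything supported in a sector is a product of four conjugates of $\tau^{\pm1}$.

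Choose new coordinates $(\theta,t)\in\R/2\Z\times[0,\infty)$ in which the disks have radius $\frac1{10}$ and are centered on $\{0,1\}\times\{1,2,\dots\}$. Put $U_j=\{t\ge j+\frac32\}$ and $U=U_0$. Since $W$ is idempotent, $V\setminus U$ and all $U_j\setminus U_k$ with $j<k$ have type $W$. Consider the sectors
\[
R_0=[-\tfrac23,\tfrac23]\times[\tfrac12,\infty),\qquad R_1=[\tfrac13,\tfrac53]\times[\tfrac12,\infty).
\]
Let $\rho_0,\rho_1$ be a partition of unity on $\R/2\Z$ subordinate to $(-\frac23,\frac23)$ and $(\frac13,\frac53)$. Define $h_i(\theta,t)=(\theta,t+2\rho_i(\theta))$ on $U$. To extend $h_i$ to an element of $\G_{R_i}$, we must map the block $R_i\setminus U$, of type $W$, onto a block of type $3W=W$. This is possible. So $h=h_0h_1$ satisfies $h(U_j)=U_{j+2}$ and is a product of eight conjugates of $\tau^{\pm1}$.

Let $f\in\G_U$. It fixes $x$, so we can choose $0=m_0<m_1<\cdots$ with $f(U_{m_{j+1}})\subset U_{m_j}$. Choose $c\in\G_U$ with $c(U_j)=U_{m_j}$ for all $j$, and put $u=chc^{-1}$. Then $u(U_{m_j})=U_{m_{j+2}}$ and $fu(U_{m_j})\subset U_{m_{j+1}}$. Hence both $u^j(U)$ and $(fu)^j(U)$ leave every compact set. Put $\Phi_j=(fu)^ju^{-j}$. Then
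\[
\Phi_{j+1}=(fu)^jfu^{-j},\qquad \Phi_{j+1}^{-1}=u^jf^{-1}(fu)^{-j}.
\]
So both $\Phi_j$ and $\Phi_j^{-1}$ are eventually constant on each compact set, and the $\Phi_j$ converge to some $\Phi\in\G$. From $\Phi_{j+1}=fu\Phi_ju^{-1}$ we get $f=[\Phi,u]$.
\end{proof}

\subsection{Cocompact blocks and sliding}

\begin{proposition}\label{prop:twin}
Let $V$ be cocompact with a unique center $x$, and let $\tau\in\G$ be an involution with $\tau(V)\cap V=\emptyset$. Then $\G_V\le\nc\tau$.
\end{proposition}

We first find a contraction of $V$ in $\nc\tau$. By Lemma \ref{lem:model}, $V$ is $S^1\times[0,\infty)$ with one block of type $W$ inserted at each height $k+\frac12$. Let $s\colon V\to V$ be translation by $1$. The complements of $V\cup\tau s(V)$ and of $s(V)\cup\tau(V)$ have the same type. So there is $h_0\in\G$ that equals $s$ on $V$ and equals $\tau s^{-1}\tau$ on $\tau s(V)$. The element
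\[
h=h_0\tau h_0^{-1}\tau\in\nc\tau
\]
equals $s^2$ on $V$. Put $U_k=h^k(V)$ and $W'=2W$. For $k<l$, the region $A[k,l]=U_k\setminus U_l$ has type $(l-k)W'$.

Call $f\in\G_V$ \emph{banded} if $f=\prod_{n\ge1}f_n$, where $f_n$ is supported in $A[a_n,a_{n+1}]$ for some integers $0\le a_1<a_2<\cdots$. A \emph{slide} of $f$ is a product
\[
f'=\prod_{n\ge1}h^{L_n}f_nh^{-L_n},\qquad 1\le L_1<L_2<\cdots.
\]
The proposition rests on two lemmas, whose proofs follow it. The first is a version of the fragmentation used in \cite{BDR24,Vla24}.

\begin{lemma}\label{lem:frag}
Each element of $\G_V$ is a product of two banded elements.
\end{lemma}

\begin{lemma}[Sliding]\label{lem:slide}
If $f'$ is a slide of $f$, then $fh=\Phi f'h\Phi^{-1}$ for some $\Phi\in\G_V$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:twin}]
Write $\equiv$ for congruence modulo $\nc\tau$. We have $h\equiv1$, and by Lemma \ref{lem:anderson}(1) the image of $\G_V$ in $\G/\nc\tau$ is abelian. So by Lemma \ref{lem:slide}, every banded element is congruent to each of its slides. By Lemma \ref{lem:frag}, it suffices to show that a banded element $f=\prod f_n$ satisfies $f\equiv1$.

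Order the pairs $(n,i)$ of positive integers first by $n+i$ and then by $n$. This order has type $\omega$, and it is preserved by $(n,i)\mapsto(n,i+1)$. Choose positive integers $p(n,i)$ one at a time in this order. Make each at least twice the previous one, and so large that the regions
\[
A[\,a_n+p(n,i),\ a_{n+1}+p(n,i)\,]
\]
are disjoint and occur in this order. The doubling condition makes $p(n,i+1)-p(n,i)$ strictly increasing along the order. Put $f_{n,i}=h^{p(n,i)}f_nh^{-p(n,i)}$ and
\[
f'=\prod_{n}f_{n,1},\qquad P=\prod_n\prod_{i\ge1}f_{n,i},\qquad P'=\prod_n\prod_{i\ge2}f_{n,i}.
\]
Then $f'$ is a slide of $f$, the element $P'$ is a slide of $P$, and $P=f'P'$. Therefore $f\equiv f'=P(P')^{-1}\equiv1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frag}]
Let $f\in\G_V$. It fixes $x$. Given $k$, we find $k'>l>k$ and a homeomorphism supported in $A[k,k']$ that agrees with $f$ on $\partial U_l$.

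Choose $l_0>k$ so that $f(U_{l_0})$ lies in the interior of $U_k$. Let $a,a'$ be the types of $U_k\setminus U_{l_0}$ and $U_k\setminus f(U_{l_0})$. Since $f$ maps $V\setminus U_{l_0}$ onto $V\setminus f(U_{l_0})$, we have $a+kW'=a'+kW'$. For $l=l_0+k$, these are the types of $U_k\setminus U_l$ and $U_k\setminus f(U_l)$.

Next choose $k_0>l$ so that $U_{k_0}$ lies in the interior of $f(U_l)$. Let $b,b'$ be the types of $U_l\setminus U_{k_0}$ and $f(U_l)\setminus U_{k_0}$. Then $b+lW'=[V\setminus U_{k_0}]=b'+lW'$. For $k'=k_0+l$, these are the types of $U_l\setminus U_{k'}$ and $f(U_l)\setminus U_{k'}$. So $\partial U_l$ and $f(\partial U_l)$ cut $A[k,k']$ into homeomorphic pieces, and the required homeomorphism exists.

Repeat with $k'$ in place of $k$, and let $u$ be the product of all the resulting homeomorphisms. Then $u$ is banded. So is $u^{-1}f$, because it is the identity on infinitely many of the circles $\partial U_l$.
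\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slide}]
For $j\ge0$, put
\[
m_j=\prod_{n\,:\,L_n>j}h^jf_nh^{-j},\qquad
d_j=\begin{cases}h^jf_nh^{-j}&\text{if }j=L_n\text{ for some }n,\\ 1&\text{otherwise.}\end{cases}
\]
Thus $m_j$ consists of the pieces that are still moving at time $j$, and $d_j$ is the piece that stops at time $j$. We have
\[
m_0=f,\qquad hm_jh^{-1}=m_{j+1}d_{j+1},\qquad f'=d_1d_2\cdots.
\]
If $j=L_n$ and $i\ge j$, then $d_j$ is supported outside $U_{a_{n+1}+j}$ and $m_i$ is supported inside it. So $d_j$ commutes with $m_i$ whenever $i\ge j$. Putting $\Phi_j=m_0m_1\cdots m_j$, we obtain
\begin{equation}\label{eq:slide}
f\,h\Phi_jh^{-1}=m_0\,(m_1d_1)\cdots(m_{j+1}d_{j+1})=\Phi_{j+1}\,d_1\cdots d_{j+1}.
\end{equation}

Since $m_j$ is supported in $U_j$, the sequence $\Phi_j$ is eventually constant on each compact set. We check the same for the inverses. Fix $n$ and put $k=a_{n+1}$. Each $m_j$ preserves $U_{k+j}$. By induction, $\Phi_j^{-1}=m_j^{-1}\Phi_{j-1}^{-1}$ maps $\Sigma\setminus U_k$ into $\Sigma\setminus U_{k+j}$. For $j\ge L_n$, the map $m_{j+1}$ is supported in $U_{k+j+1}$, so $\Phi_{j+1}^{-1}=\Phi_j^{-1}$ on $\Sigma\setminus U_k$.

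Hence the $\Phi_j$ converge to some $\Phi\in\G_V$. In the limit, (\ref{eq:slide}) reads $fh\Phi h^{-1}=\Phi f'$.
\end{proof}

\section{Generation of the homeomorphism group}\label{sec:gen}

In this section $\Sigma$ is stable and balanced. We prove the following.

\begin{theorem}\label{thm:positive}
If $\Sigma$ satisfies the conditions of Theorem \ref{thmA}, then $\G$ is generated by involutions. If it satisfies those of Theorem \ref{thmC}, then $\G$ is perfect. If it satisfies both, then $\G$ is normally generated by one involution.
\end{theorem}

Fix a decomposition of $\Sigma$ as in Lemma \ref{lem:decomp}, with blocks $V_1,\dots,V_m$ and chosen centers $y_1,\dots,y_m$. Write $V_x$ for the block with center $x\in X$. If $g=\infty$, take $g_0\ge|X|+3$. We may arrange two further properties.
\begin{itemize}
\item[(a)] For each fixed end $x$, the Cantor summands of the type $W$ in Lemma \ref{lem:balanced} occur among the $[V_i]$. We can add them because $[V_x]$ absorbs them.
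\item[(b)] Each Cantor type occurs an even number of times among the $[V_i]$. We can arrange this because Cantor types are idempotent.
\end{itemize}

\subsection{Symmetric models}\label{sec:sym}

Let $\iota$ be an orientation preserving involution of $S_{g_0}$. Let $s$ be a permutation of $\{1,\dots,m\}$ with $s^2=1$ and $[V_{s(i)}]=[V_i]$. Suppose that $s$ has at most as many fixed points as $\iota$. Then we can place the $m$ disks so that $\iota$ permutes them according to $s$. A block on an invariant disk has a rotation by Lemma \ref{lem:model}. So $\iota$ extends to an involution of $\Sigma$ that maps each $V_i$ to $V_{s(i)}$.

Call $s$ \emph{basic} if it fixes exactly $o$ indices, one for each odd orbit in $X$. Basic permutations exist by (b).

Under the conditions of Theorem \ref{thmA}, we define an involution $\tau$ as follows. If $g=0$, let $\iota$ be a half turn of the sphere. Otherwise, add two symmetric handles to the hyperelliptic involution of $S_{g_0-2}$. This gives an involution $\iota$ with $2g_0-2\ge o$ fixed points that interchanges two disjoint handles. Let $\tau$ be the extension of $\iota$ for a basic $s$, using the standard rotation on $V_x$ for each fixed end $x$.

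For the rest of the section, $N$ is a normal subgroup of $\G$ such that either
\begin{itemize}
\item the conditions of Theorem \ref{thmA} hold and $\tau\in N$, or
\item the conditions of Theorem \ref{thmC} hold and $N=[\G,\G]$.
\end{itemize}

\begin{lemma}\label{lem:blocks}
$N$ contains every $\G_{V_i}$.
\end{lemma}

\begin{proof}
For blocks of Cantor type, use (b) and Proposition \ref{prop:cantor}. Let $x\in X$ be fixed. Proposition \ref{prop:absorbing} gives $\G_U\le N$ for a block $U$ with $[V_x\setminus U]=W$. By (a), the complement of $V_x$ contains a block of type $W$. So $V_x$ and $U$ have complements of the same type, and $\G_{V_x}$ is conjugate to $\G_U$.

If $x\in X$ is not fixed, then $\tau\in N$, and $\tau$ displaces $V_{x'}$ for some $x'$ in the orbit of $x$. By Lemma \ref{lem:balanced} and Proposition \ref{prop:twin}, $\G_{V_{x'}}\le N$. This group is conjugate to $\G_{V_x}$.
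\end{proof}

\subsection{Compactly supported homeomorphisms}

\begin{lemma}\label{lem:compact}
$N$ contains $\G_c$.
\end{lemma}

\begin{proof}
A homeomorphism supported in a disk is conjugate into $\G_{V_1}$. By fragmentation \cite{Fis60}, $N$ therefore contains all homeomorphisms that are compactly isotopic to the identity. It remains to treat Dehn twists. We refer to \cite{FM12} for generators and relations in mapping class groups of compact surfaces.

\emph{Genus at least $3$.} We use the lantern argument of \cite{Luo00}. Any two ordered pairs $(a,b)$ of disjoint curves with non-separating union are related by an element of $\G$. For such a pair, $T_aT_b^{-1}\in N$. This is clear if $N=[\G,\G]$. If $\tau\in N$, take $a$ in one of the two interchanged handles and $b=\tau(a)$. A lantern with connected complement expresses a non-separating twist as a product of three elements $T_aT_b^{-1}$ of this kind. Non-separating twists generate the mapping class group of any compact surface of genus at least $2$, so $\G_c\le N$.

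\emph{Genus $0$.} Here $|X|\le3$, so at most one orbit $O\subset X$ has more than one point. Any compact set lies in a compact subsurface $K$ whose complementary components are self-similar blocks, each contained in some $V_i$. Call these blocks the \emph{holes}. We may assume that the orbit of the center of each $V_i$ of Cantor type meets at least three holes.

Choose an outer hole. If $X\neq\emptyset$, choose one that contains a point of $X$, and a fixed one if possible. The mapping class group of $K$ is generated by the boundary twists, which lie in $N$ by Lemma \ref{lem:blocks}, and by one twist $T_{DD'}$ for each pair $D,D'$ of other holes. The curve of $T_{DD'}$ bounds a band sum of $D$ and $D'$, and the conjugacy class of $T_{DD'}$ does not depend on the band. A suitable product of all the $T_{DD'}$, each taken once, is a product of powers of boundary twists. So we may ignore one pair. At most one pair has both holes meeting $X$, so we may assume that $D$ misses $X$.

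By (a) and Lemma \ref{lem:balanced}, one of the following two cases holds.

\emph{Case 1: $[D]\le Z$, where $Z=[V_k]$ is a Cantor type.} In a third hole, choose disjoint blocks $B_1,B_2$ of type $Z$, leaving room for one more. Let $Y$ be a band sum of $D$ and $B_1$, and let $Y^+$ be a band sum of $Y$ and $B_2$. Both have type $Z$, and $\G_{Y^+}\le N$ by Proposition \ref{prop:cantor} and Lemma \ref{lem:blocks}. Let $\alpha$ be an arc from $B_1$ to $D'$ that misses $D$ and $B_2$ and crosses each of $\partial Y$ and $\partial Y^+$ once. The complements of $Y$ and of $B_1$ in $Y^+$ both have type $Z$. So some element of $\G_{Y^+}$ carries $Y\cup\alpha$ to $B_1\cup\alpha$. Hence $T_{YD'}$ and $T_{B_1D'}$, formed with the band $\alpha$, are congruent modulo $N$. The lantern relation for the holes $D,B_1,D'$ expresses $T_{YD'}$ as a product of $T_{B_1D'}$, $T_{DD'}$, and twists about $\partial D$, $\partial B_1$, $\partial D'$ and $\partial Y$. The last four lie in $N$, so $T_{DD'}\in N$.

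\emph{Case 2: $[D]\in I(V_x)$ for $x\in O$.} If $D'$ misses $X$ and falls under Case 1, we are done by symmetry. By the choice of the outer hole, $D'$ contains no fixed end. So either $[D']\in I(V_x)$, or $D'$ contains a point of $O$. In both cases a band sum of $D$ and $D'$ lies in a block $B$ of type $[V_x]$ whose center lies in $O$; call that center $x$. The blocks $B$ and $V_x$ differ from a common smaller neighborhood of $x$ by types in $I(V_x)$. Their complements contain another point of $O$, so they absorb these types and are homeomorphic. Hence $\G_B$ is conjugate to $\G_{V_x}$, and $T_{DD'}\in N$.
\end{proof}

\subsection{Transfers}

A \emph{frame} is an ordered tuple of disjoint blocks of types $[V_1],\dots,[V_m]$ whose complement is compact of genus $g_0$. Put $\V=(V_1,\dots,V_m)$. The group $\G$ acts transitively on frames. An element that preserves $\V$ is a product of elements of $\G_c$ and of the $\G_{V_i}$, so it lies in $N$. Consequently
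\begin{equation}\label{eq:frame}
\psi\in N\iff\psi\V\text{ and }\V\text{ lie in the same $N$--orbit.}
\end{equation}

One can build a frame by taking finitely many disjoint blocks with compact complement of genus $g_0$, distributing them among the indices $1,\dots,m$ so that the types add up correctly, and joining those with the same index by bands. By change of coordinates in the compact complement, the $N$--orbit of the frame depends only on the distribution.

Let $A\in I(V_i)\cap I(V_j)$ with $i\ne j$. Given a frame, split its $i$th block along a pair of pants into blocks of types $[V_i]$ and $A$, and band the second of these to the $j$th block. The result is again a frame. Two splittings differ by a homeomorphism supported in the $i$th block. So we obtain a well-defined map $t_{ij}(A)$ on the set of $N$--orbits of frames, and it commutes with the action of $\G$. We call it a \emph{transfer}. Transfers are a way of recording the shift maps of \cite{MR23}. Comparing distributions gives
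\begin{equation}\label{eq:rel}
t_{ij}(A+B)=t_{ij}(A)\,t_{ij}(B),\qquad t_{jk}(A)\,t_{ij}(A)=t_{ik}(A),\qquad t_{ji}(A)=t_{ij}(A)^{-1},
\end{equation}
whenever the terms are defined. In particular, $t_{ij}(A)$ is trivial if $Z+A=Z$ for some $Z\in I(V_i)\cap I(V_j)$.

\begin{lemma}\label{lem:transfer}
If $\psi\in\G$ fixes $X$ pointwise, then the $N$--orbit of $\psi\V$ is obtained from that of $\V$ by finitely many transfers.
\end{lemma}

\begin{proof}
We first make $\psi$ fix every $y_i$. Let $Z$ be a Cantor type, and consider the centers $y_i$ with $[V_i]=Z$ together with their images under $\psi$. Band small self-similar neighborhoods of these points into a block $B$ of type $Z$. We may assume that $B$ misses the other $y_j$ and their images, and that its complement contains a block of type $Z$. Then $\G_B\le N$. The group $\G_B$ acts $k$--transitively on the centers of $B$ for every $k$, since any two neighborhoods of centers are homeomorphic by a map matching the centers. So after composing $\psi$ with elements of $N$, we may assume that it fixes every $y_i$.

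Let $K$ be a compact subsurface whose interior contains the complements of both frames, and whose complementary components are blocks. Each of these blocks lies in one $V_i$ and in one $\psi(V_j)$. If $K$ has genus $g_0+r$, then the subsurfaces $V_i\cap K$ contain $r$ disjoint handles in total, and so do the subsurfaces $\psi(V_j)\cap K$. After composing $\psi$ with an element of $\G_K$, these two families of handles coincide.

Now $\V$ and $\psi\V$ come from two distributions of the same blocks. The block containing $y_i$ has type $[V_i]$ and receives the index $i$ in both. A block that receives $i$ in one distribution and $j\ne i$ in the other misses $y_i$ and $y_j$, so its type lies in $I(V_i)\cap I(V_j)$. Reassigning these blocks one at a time is a sequence of transfers.
\end{proof}

Call $t_{ij}(A)$ \emph{exceptional} if $A$ is a handle or a self-similar type with a unique center, and the limit set of its species is a single finite orbit. By (B1), this orbit has at least two points. It contains $y_i$ and $y_j$.

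\begin{lemma}\label{lem:exceptional}
Every transfer is a product of exceptional transfers.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:decomp} and (\ref{eq:rel}), we may assume that $A$ is a handle or is self-similar. If $A$ is of Cantor type, then $A+A=A$ and the transfer is trivial. Otherwise let $z$ be the species of $A$. Suppose some $x\in X$ is an isolated point of $\Lambda(z)$. Then its orbit is open and closed in $\Lambda(z)$, so it equals $\Lambda(z)$ by (B1), and the transfer is exceptional. Assume there is no such $x$.

Form a graph whose vertices are the indices $k$ with $y_k\in\Lambda(z)$. Join $k$ and $l$ if $Z+A=Z$ for some $Z\in I(V_k)\cap I(V_l)$. Along each edge, $t_{kl}(A)$ is trivial. By (\ref{eq:species}) and (\ref{eq:rel}), it suffices to show that the graph is connected.

Let $e\in\Lambda(z)\setminus X$, and let $Z$ be the type of a self-similar neighborhood of $e$. Then $Z+A=Z$, and $Z\in I(V_k)$ whenever $V_k$ meets the orbit of $e$. So all such indices $k$ are adjacent to one another. If $x\in\Lambda(z)\cap X$, then $V_x$ contains some $e\in\Lambda(z)\setminus X$. The orbit of $e$ meets $V_{x'}$ for every $x'$ in the orbit of $x$, so these indices are also adjacent to one another. It follows that, for each component of the graph, the union of the sets $\Lambda(z)\cap E(V_k)$ over its vertices is closed and invariant. These unions partition $\Lambda(z)$. By (B1), there is only one component.
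\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Under the conditions of Theorem \ref{thmC}, the group $\G$ fixes $X$ pointwise, so there are no exceptional transfers. By Lemmas \ref{lem:transfer} and \ref{lem:exceptional} and (\ref{eq:frame}), $N=\G$. Taking $N=[\G,\G]$ and $N=\nc\tau$ gives the second and third statements.

Now assume the conditions of Theorem \ref{thmA}, and let $N$ be generated by all involutions. There is nothing more to prove unless some orbit in $X$ has at least two points, so assume this. Let $\iota$ be a half turn if $g=0$, and the hyperelliptic involution of $S_{g_0}$ otherwise. In the first case $\iota$ has $2\ge o+1$ fixed points, because $|X|\le 3$. In the second case it has $2g_0+2\ge o+4$ fixed points.

Let $y_i,y_j$ be distinct points of one orbit in $X$, and let $s$ be a basic permutation that interchanges $i$ and $j$. If $g=0$, then $s$ acts on $X$ as the transposition of $y_i$ and $y_j$. Otherwise, both $s$ and $s\cdot(i\,j)$ are realized by involutions, as in Section \ref{sec:sym}. In either case some element of $N$ acts on $X$ as this transposition. So every element of $\G$ is congruent modulo $N$ to one that fixes $X$ pointwise.

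It remains to show that an exceptional transfer $t_{ij}(A)$ is trivial. For a frame $\U$, let $\U^s$ be the frame reindexed by $s$. Some involution carries $\V$ to $\V^s$. By conjugation, $\U$ and $\U^s$ lie in the same $N$--orbit for every frame $\U$.

Take the symmetric model for $\iota$ and $s$, and insert one more block, of type $A$, at an unused fixed point of $\iota$. This block has a rotation: use Lemma \ref{lem:model}, or the hyperelliptic involution if it is a handle. The new surface is homeomorphic to $\Sigma$ because $[V_i]+A=[V_i]$, and it has an involution $\tau'$ extending $\iota$. Let $\U$ and $\U'$ be the frames in which the new block receives the index $i$ and the index $j$, respectively. Then $t_{ij}(A)$ takes the orbit of $\U$ to that of $\U'$. On the other hand, $\tau'\U$ and $(\U')^s$ come from the same distribution. So $\U$, $(\U')^s$ and $\U'$ all lie in one $N$--orbit. Thus $t_{ij}(A)$ has a fixed point. It commutes with the transitive action of $\G$, so it is trivial. Lemmas \ref{lem:transfer} and \ref{lem:exceptional} now give $N=\G$.
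\end{proof}

\begin{remark}
Malestein and Tao also asked about surfaces of finite positive genus whose ends space is uniformly self-similar. Such a surface need not be stable. However, it decomposes with two blocks $V_1,V_2$ of the same Cantor type, and every transfer is trivial because $[V_1]\in I(V_1)\cap I(V_2)$. For $g\ge3$, the proofs of Lemmas \ref{lem:blocks}, \ref{lem:compact} and \ref{lem:transfer} use nothing more. So $\G$ is perfect and normally generated by one involution. Both properties fail for $g=1,2$, by Section \ref{sec:finite}.
\end{remark}

\section{Obstructions}\label{sec:obs}

\subsection{Flux}

The following is the construction of \cite{APV20}, applied to an arbitrary discrete species.

\begin{proposition}\label{prop:flux}
Let $\Sigma$ be stable. Suppose that for some discrete species $z$, the set $\Lambda(z)$ is the disjoint union of non-empty closed invariant sets $\Lambda_1,\Lambda_2$. Then $\mcg(\Sigma)$ surjects onto $\Z$.
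\end{proposition}

\begin{proof}
Consider blocks whose ends include $\Lambda_1$ and miss $\Lambda_2$. Given two such blocks $B,B'$, choose a finite union $D$ of disjoint blocks in $B\cap B'$ whose ends include $\Lambda_1$. Put
\[
\delta(B,B')=n(B\setminus D)-n(B'\setminus D),
\]
where $n$ counts the ends in $z$, or the genus if $z$ is the species of handles. Both counts are finite. The difference does not depend on $D$ or on the isotopy classes of the blocks. It is $\G$--invariant, and $\delta(B,B'')=\delta(B,B')+\delta(B',B'')$. So $\psi\mapsto\delta(B,\psi B)$ is a homomorphism $\mcg(\Sigma)\to\Z$.

Choose self-similar blocks $V\subset B$ and $V'\subset\Sigma\setminus B$ with centers in $\Lambda_1$ and $\Lambda_2$. In $V$, choose a handle or a self-similar block centered at a point of $z$, as appropriate. By (\ref{eq:species}), both $[V]$ and $[V']$ absorb its type. Removing it from $B$ along a band therefore changes neither $[B]$ nor $[\Sigma\setminus B]$. So the smaller block is $\psi B$ for some $\psi\in\G$, and $\delta(B,\psi B)=1$.
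\end{proof}

\subsection{Homomorphisms to $\Q$}

We need the following consequence of known results.

\begin{proposition}\label{prop:qm}
Let $S$ be a surface, and let $K\subset S$ be a connected essential subsurface of finite type and complexity at least $2$. Let $H\le\mcg(S)$ contain the Dehn twists about curves in $K$. Suppose that no $H$--translate of $K$ can be isotoped off $K$. Then $H$ has a homogeneous quasimorphism that is non-zero on some product of these twists and vanishes on every element that restricts to the identity on $K$.
\end{proposition}

\begin{proof}
The curve graphs of the $H$--translates of $K$ satisfy the projection axioms. This is verified in \cite[Sections 2.2 and 2.3]{HQR22}, and the verification uses only that no two translates can be made disjoint. By \cite{BBF15}, $H$ acts on a hyperbolic graph $\mathcal X$ that contains these curve graphs as convex subspaces, permuted by $H$, with uniformly bounded projections to one another.

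For a group acting on a hyperbolic graph, call a loxodromic element \emph{reversible} if arbitrarily long segments of its quasi-axis can be translated uniformly close to the quasi-axis with the opposite orientation. By \cite[Propositions 2, 6 and 11]{BF02}, some pseudo-Anosov $f$ of $K$ is not reversible for the action of the full mapping class group of $K$ on its curve graph. After taking a power, we may regard $f$ as a product of twists in $H$. Since projections are bounded, an element of $H$ that reverses a long enough segment of the quasi-axis of $f$ in $\mathcal X$ must preserve $K$. So $f$ is not reversible in $\mathcal X$. By \cite[Propositions 4 and 5]{BF02}, the counting function of a long segment of this quasi-axis is a quasimorphism of $H$ that is unbounded on $\langle f\rangle$. It is bounded on any subgroup that fixes a point of $\mathcal X$. Its homogenization has the required properties.
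\end{proof}

The next proposition follows the method of Domat \cite{Dom22}. We allow the subsurfaces to be non-displaceable only for the terms of an exhaustion of the stabilizer, and we pass from the stabilizer to the whole group.

\begin{proposition}\label{prop:Q}
Let $x$ be an end with finite orbit $O$. Suppose its stabilizer $\G_x$ is the union of subgroups $\G_c\le H_1\le H_2\le\cdots$ with the following property.
\begin{itemize}
\item[$(\dagger)$] For each $k$ and each sufficiently small block $U$ containing $x$, there is a block $U'\subset U$ containing $x$ such that no element of $H_k$ maps $\Sigma\setminus U'$ into $\Sigma\setminus U$.
\end{itemize}
Then $\mcg(\Sigma)$ has a non-zero homomorphism to $\Q$.
\end{proposition}

\begin{proof}
By $(\dagger)$, $x$ is not an isolated planar end. Choose blocks $U_1\supset U_1'\supset U_2\supset U_2'\supset\cdots$, each in the interior of the previous one and shrinking to $x$, such that $(\dagger)$ holds for $(n,U_n,U_n')$. We may assume that $U_1$ contains no other point of $O$ and that $\Sigma\setminus U_1$ is not a disk. Choose a compact connected subsurface $K_n\subset U_n\setminus U_n'$ whose complementary components are $\Sigma\setminus U_n$, $U_n'$ and possibly other non-compact blocks. Taking $U_n'$ small makes the complexity of $K_n$ at least $2$. Fix a point $*$ outside $U_1$, and write $H_n^*$ and $\G_x^*$ for the subgroups that fix it.

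We claim that no $\psi\in H_n^*$ displaces $K_n$. Otherwise there are complementary blocks $C,C'$ of $K_n$ with $\psi(K_n)\subset C$ and $K_n\subset\psi(C')$. Then $\psi(\Sigma\setminus C')\subset C$ and $\psi^{-1}(\Sigma\setminus C)\subset C'$. Since $\psi$ fixes $*$ and $x$, each of these lies in $C$ or in $C'$. Hence $\{C,C'\}=\{\Sigma\setminus U_n,U_n'\}$. So $\psi$ or $\psi^{-1}$ maps $\Sigma\setminus U_n'$ into $\Sigma\setminus U_n$, contrary to $(\dagger)$. As $\G_c\le H_n$, the claim also holds up to isotopy fixing $*$.

Add to $K_n$ its complementary once-punctured disks, and apply Proposition \ref{prop:qm} to $\Sigma\setminus\{*\}$. After rescaling and taking powers, we get homogeneous quasimorphisms $q_n$ on $H_n^*$ of defect at most $1$, and elements $f_n$ supported in $K_n$ with $|q_n(f_n)|\ge n$. For $\psi\in\G_x^*$, the number $q_n(\psi)$ is defined for all large $n$. So
\[
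\phi(\psi)=(q_n(\psi))_n\in\R^\N/\ell^\infty
\]
defines a homomorphism from $\G_x^*$ to a $\Q$--vector space. It vanishes on elements that are the identity near $x$, and on elements isotopic to the identity relative to $*$. Put $f=\prod f_n$. A homogeneous quasimorphism is additive on commuting elements, so $q_n(f)=q_n(f_n)$ for large $n$. Thus $\phi(f)\ne0$.

Every element of $\G_x$ has the same germ at $x$ as an element of $\G_x^*$, so $\phi$ extends to a homomorphism on $\G_x$ that depends only on the germ. If $\psi$ is isotopic to the identity, push $\psi(*)$ back along its track by a compactly supported isotopy. The result has the same germ at $x$ and is isotopic to the identity relative to $*$. So $\phi(\psi)=0$.

Finally, for $w\in O$ choose $r_w\in\G$ with $r_w(x)=w$, taking $r_x=1$. The formula
\[
\Psi(\psi)=\sum_{w\in O}\phi\big(r_{\psi(w)}^{-1}\,\psi\,r_w\big)
\]
defines a homomorphism on $\G$ that factors through $\mcg(\Sigma)$. Since $f$ is the identity near each $w\ne x$, we have $\Psi(f)=\phi(f)\neq0$. Compose $\Psi$ with a $\Q$--linear functional that does not vanish on $\Psi(f)$.
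\end{proof}

\begin{corollary}\label{cor:Q}
Suppose $\Sigma$ is stable and not balanced, or self-similar and not absorbing. Then $\mcg(\Sigma)$ has a non-zero homomorphism to $\Q$.
\end{corollary}

\begin{proof}
Suppose $\Sigma$ is self-similar and not absorbing. Its center $x$ is then unique. Given $U$, some block missing $x$ has no copy in $\Sigma\setminus U$. Any $U'$ disjoint from this block satisfies $(\dagger)$, with $H_k=\G$.

Now let $\Sigma$ be stable. If $\Lambda(z)$ splits, use Proposition \ref{prop:flux}. If $\Lambda(z)=\{x\}$, then $x$ is fixed. The number of ends of $z$ outside $U$, or the genus outside $U$, is finite and tends to infinity as $U$ shrinks to $x$. So $(\dagger)$ again holds with $H_k=\G$.

Lastly, suppose (B2) fails at $x\in X$. Let $V$ be a self-similar block with center $x$, and let $V\supset V^1\supset V^2\supset\cdots$ be blocks shrinking to $x$. Let $\Omega_k$ be the union of the orbits that meet $E(V)\setminus E(V^k)$, and put
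\[
H_k=\{\psi\in\G_x:\ E(V)\,\triangle\,\psi E(V)\subset\Omega_k\}.
\]
This is a subgroup containing $\G_c$, because $\Omega_k$ is invariant. For $\psi\in\G_x$, the sets $E(V)\setminus\psi^{\pm1}E(V)$ are compact and miss $x$, so they lie in $\Omega_k$ for large $k$. Hence $\G_x=\bigcup H_k$.

Given $k$ and $U$, choose $l\ge k$ with $V^l\subset U$. Since (B2) fails, some end $e\ne x$ of $V$ lies outside $\Omega_l$. Every element of $H_k$ maps $e$ into $E(V)\setminus\Omega_l\subset E(U)$. So any $U'$ that misses $e$ satisfies $(\dagger)$.
\end{proof}

\subsection{Finite genus}\label{sec:finite}

Suppose $g<\infty$. Then $\Sigma=S_g\setminus E$, and every homeomorphism of $\Sigma$ extends to $S_g$. Since $E$ lies in a disk, $\mcg(\Sigma)$ surjects onto $\mcg(S_g)$. For $g=1,2$, the latter has abelianization $\Z/12$ and $\Z/10$, respectively \cite{FM12}. So in these cases $\mcg(\Sigma)$ is neither perfect nor generated by involutions.

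\begin{lemma}\label{lem:finite}
Let $\Sigma$ be stable of finite genus $g$. If $\mcg(\Sigma)$ is generated by involutions, then (1) or (2) of Theorem \ref{thmA} holds. If $g=0$ and $\mcg(\Sigma)$ is perfect, then $|X|\le3$.
\end{lemma}

\begin{proof}
Every finite subgroup of $\mcg(\Sigma)$ is realized by a finite group of homeomorphisms \cite{ACCL21}. So an involution in $\mcg(\Sigma)$ gives an orientation preserving involution of $S_g$. This involution fixes a point in each odd orbit of $X$. By the Riemann--Hurwitz formula it has $2g+2-4h$ fixed points, where $h$ is the genus of the quotient.

If $g=0$, this forces $o\le2$. If $g\ge3$ and $o>2g-2$, it forces $h=0$, so every involution acts as $-1$ on $H_1(S_g;\Z)$. Involutions then cannot generate, because $\mcg(\Sigma)$ surjects onto $\mathrm{Sp}(2g,\Z)$.

Let $g=0$ and $n=|X|\ge4$. Forgetting the ends outside $X$ maps $\mcg(\Sigma)$ to the mapping class group of the sphere with $n$ punctures. The abelianization of that group is cyclic of order $(n-1)\gcd(n,2)$, generated by a half twist. The image of $\mcg(\Sigma)$ contains the square of a half twist. Its class has order greater than $2$, except that for $n=5$ it has order $2$. So $\mcg(\Sigma)$ is not perfect, and it is not generated by involutions if $n\neq5$. If $n=5$ and $o\le2$, then some orbit in $X$ has at least two points. The image then contains a half twist, whose class has order $4$, so again involutions do not generate.
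\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmA}, Corollary \ref{corB} and Theorem \ref{thmC}]
The positive statements are Theorem \ref{thm:positive}. A group with a non-zero homomorphism to $\Q$ is neither perfect nor generated by torsion, so by Corollary \ref{cor:Q} the surface must be balanced. The conditions in finite genus are necessary by Section \ref{sec:finite}. If a finite orbit has at least two points, then interchanging two of them is an odd permutation of that orbit, so $\mcg(\Sigma)$ is not perfect. Corollary \ref{corB} follows because condition (2) of Theorem \ref{thmA} is automatic when $g=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Suppose $\Sigma$ is self-similar and absorbing. If it is of Cantor type, then by the main theorem of \cite{MT} each element is a product of at most $3$ commutators and of at most $12$ conjugates of one involution.

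Otherwise $\Sigma$ has a unique center $x$. Let $V$ be the complement of an open disk, and let $\tau$ extend the standard rotation of $V$ over the disk. Take $U$ as in Proposition \ref{prop:absorbing}, and put $P=\Sigma\setminus U$. Let $f\in\G$. Then $P$ and $f(P)$ lie in the interior of a block $Q$ that misses $x$, and
\[
[Q\setminus P]+[P]=[Q\setminus f(P)]+[P].
\]
After banding a further block of type $[P]$ to $Q$, the complements of $P$ and $f(P)$ in $Q$ are therefore homeomorphic. So some $f_1\in\G_Q$ agrees with $f$ on $P$, and $f_1^{-1}f\in\G_U$. The sector $S'$ contains a block of type $[Q]\le W$, and the complements of both this block and $Q$ have type $[\Sigma]$. So $f_1$ is conjugate into $\G_{S'}$. By Lemma \ref{lem:anderson} and Proposition \ref{prop:absorbing}, $f$ is a product of $2$ commutators, and of $4+16$ conjugates of $\tau$.

Conversely, suppose $\mcg(\Sigma)$ is uniformly perfect. Then its homogeneous quasimorphisms vanish, so by Proposition \ref{prop:qm} every compact subset of $\Sigma$ is displaceable. By Lanier and Vlamis \cite[Theorem 2.4 and Lemma 5.4]{LV22}, such a surface is either self-similar or a connected sum of two copies of a self-similar surface. If $\Sigma$ is not self-similar, then each copy has a unique center, and these two ends form an orbit. This gives a surjection onto $\Z/2$, which is impossible. So $\Sigma$ is self-similar. Corollary \ref{cor:Q} shows that it is absorbing, and it also gives the last statement of the theorem.
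\end{proof}

\end{document}
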